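\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\ms}{\mathfrak s}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mv}{\mathfrak v}
\newcommand{\mz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\db}{\bar{\rm d}}
\newcommand{\deb}{\bar\delta}
\newcommand{\nb}{\bar\nabla}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\K}{\mathcal K}
\newcommand{\Pa}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
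\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Conformal Killing forms on homogeneous Einstein manifolds]{Conformal Killing forms on homogeneous Einstein manifolds of negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal Killing forms, with no invariance assumption, on homogeneous Einstein manifolds of negative scalar curvature. We classify the manifolds which carry a non-coclosed conformal Killing $2$-form. Besides the real hyperbolic spaces, they form an explicit class of solvable extensions of $2$-step nilpotent Lie groups, which contains the complex and quaternionic hyperbolic spaces as well as continuous families of non-symmetric spaces. We also classify, in every degree $p\ge2$, the manifolds which carry a non-parallel Killing $p$-form. Finally, we decide the existence of non-parallel conformal Killing forms in all higher degrees when the algebraic rank is at least $2$ or the eigenvalue type is $(1,2)$.
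\end{abstract}

\maketitle

\section{Introduction}

The equations which define Killing and conformal vector fields have analogues for exterior forms of any degree. Their solutions, the Killing forms and the conformal Killing forms, go back to Yano \cite{Ya}, Tachibana \cite{Ta} and Kashiwada \cite{Ka}, and the general theory was set up by Semmelmann \cite{Se}.

A form is conformal Killing when its covariant derivative has no component other than the exterior derivative and the co-differential (Definition~\ref{def}). It is a Killing form if it is moreover coclosed, and it is called strict otherwise.

The equation is strongly overdetermined, and classification results have mostly relied on reduced holonomy. Conformal Killing forms on compact K\"ahler manifolds are described in \cite{MS1}. David and Pontecorvo \cite{DP} proved that the quaternionic projective spaces are the only compact quaternion-K\"ahler manifolds with a strict conformal Killing $2$-form. A compact simply connected symmetric space has a non-parallel Killing form of degree at least $2$ only if it has a spherical factor \cite{BMS}. Moroianu and Semmelmann \cite{MS2} recently showed that it has a strict conformal Killing $2$-form only if it is a sphere or a complex or quaternionic projective space, and they point out that higher degrees require new arguments. Without holonomy assumptions, the local structure is understood for closed conformal Killing $2$-forms \cite{HOY}.

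Another line of work considers left-invariant forms on Lie groups; see \cite{AD} and the survey \cite{HO}. On $2$-step nilpotent Lie groups, left-invariant Killing $2$-forms come from complex Lie algebras \cite{BDS,dBM1,AD2}. In \cite{dBM2}, del Barco and Moroianu determined the left-invariant strict conformal Killing forms of degree $2$ and $3$ on these groups. In degree $2$ they occur only on the Heisenberg groups.

In this paper we assume neither reduced holonomy nor invariance of the form, and we work on an arbitrary homogeneous Einstein manifold $M$ of negative scalar curvature. By the solution of the Alekseevskii conjecture, due to B\"ohm and Lafuente \cite{BL1,BL2}, $M$ is a solvable Lie group with a left-invariant metric. These spaces are far from being classified: they have continuous moduli, and their nilradicals have arbitrarily large step. We use an identity for conformal Killing forms on Einstein manifolds in which the Weyl tensor does not appear (Proposition~\ref{pro:einstein}). Together with Lie's theorem, it reduces the existence problem to forms which are left-invariant up to a character.

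Our main result is Theorem~\ref{teo:2forms}. It says that $M$ carries a strict conformal Killing $2$-form if and only if it is a real hyperbolic space or one of the spaces $M_W$ attached to the uniform complex subspaces $W$ of $\Lambda^2\C^h$. The nilradical of $M_W$ combines the two families mentioned above: it is a Heisenberg-type central extension of a complex $2$-step nilpotent Lie algebra. The complex and quaternionic hyperbolic spaces are the first two cases of the construction. Thus the non-compact duals of the two exceptional series of \cite{MS2} belong to a single class, and this class contains continuous families of non-symmetric spaces. On none of the $M_W$ is the $2$-form a sum of closed and coclosed conformal Killing forms.

In Theorem~\ref{teo:killing} we show that, for every $p\ge2$, non-parallel Killing $p$-forms exist on $M$ exactly when some root space contains a $p$-dimensional abelian factor of the nilradical. In that case $M$ is a warped product with fibre $\R^p$. Theorem~\ref{teo:higher} settles the existence of non-parallel conformal Killing forms in all higher degrees when $M$ has rank at least $2$, or has rank one and eigenvalue type $(1,2)$. This covers all Damek--Ricci spaces. For the other spaces of rank one, in degrees $3\le p\le n-3$, our results apply to closed, coclosed or left-invariant forms, and the general case remains open.

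\section{Preliminaries: Riemannian geometry of Einstein solvmanifolds}\label{sec:prel}

Throughout the paper, $(M,g)$ is a connected homogeneous Riemannian manifold of dimension $n\ge3$ with $\Ric=cg$ and $c<0$. We write $\la\cdot,\cdot\ra$ for $g$ and identify vectors with $1$-forms. For an endomorphism $A$, we denote by $A_*$ its extension as a derivation of the exterior algebra.

By \cite{BL1,BL2}, $M$ is isometric to a simply connected solvable Lie group $S$ with a left-invariant metric. By results of Lauret \cite{La} and Heber \cite{He}, $S$ can be chosen so that its Lie algebra has the following properties. It is an orthogonal sum $\ms=\ma\oplus\mn$, where $\mn=[\ms,\ms]$ and $\ma$ is abelian; $\ad_H$ is symmetric for all $H\in\ma$; and $\ad_{H_0}$ is positive definite on $\mn$, where $H_0\in\ma$ is defined by $\la H_0,H\ra=\tr\ad_H$. As $\ms$ is completely solvable, it is determined by $M$ up to isometric isomorphism \cite{GW}. We identify $M$ with $S$ and call $r:=\dim\ma$ its \emph{rank}.

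The ideal $\mn$ is the orthogonal sum of the root spaces
\[
\mn_\lambda=\{x\in\mn:\ [H,x]=\la\lambda,H\ra x\ \mbox{ for all }H\in\ma\},\qquad\lambda\in\ma .
\]
We have $[\mn_\lambda,\mn_\mu]\subset\mn_{\lambda+\mu}$, and $\la\lambda,H_0\ra>0$ for every root $\lambda$. Objects attached to the nilpotent subgroup $N=\exp\mn$ with the induced metric will carry a bar. For Lie algebras as above, the Einstein condition is equivalent to (see \cite{He})
\begin{equation}\label{ric}
\tr\ad_H^2=-c|H|^2\ \mbox{ for }H\in\ma,\qquad \overline{\Ric}=(c+\la\lambda,H_0\ra)\Id\ \mbox{ on }\mn_\lambda .
\end{equation}
In particular the roots span $\ma$ and satisfy $|\lambda|^2\le-c$.

For $x\in\mn$, define $j(x)\in\so(\mn)$ by $\la j(x)y,w\ra=\la x,[y,w]\ra$. Koszul's formula gives $2\nb_x=\ad_x-\ad_x^*-j(x)$ on $\mn$. We extend $\nb_x$ by zero on $\ma$. The Levi-Civita connection of $M$ then acts on left-invariant forms by
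\begin{equation}\label{nabla}
\nabla_H=0,\qquad \nabla_x\theta=\nb_x\theta+\lambda\wedge(x\ip\theta)-x\wedge(\lambda\ip\theta),\qquad H\in\ma,\ x\in\mn_\lambda .
\end{equation}
For $x\in\mn_\lambda$ we have $\nb_xx=0$, so $\nb_x$ commutes with $x\wedge$ and $x\ip$. We fix an orthonormal basis $(e_i)$ of $\mn$ consisting of root vectors. The operators $\db=\sum e_i\wedge\nb_{e_i}$ and $\deb=-\sum e_i\ip\nb_{e_i}$ on $\Lambda^*\mn$ are adjoint to each other and commute with $(\ad_H)_*$.

Let $E_\lambda$ be the space of elements of $\mn_\lambda$ which are central in $\mn$ and orthogonal to $[\mn,\mn]$, and put
\[
\nu(M):=\max_\lambda\ \dim E_\lambda .
\]
The manifold $M$ is a warped product with flat fibre $E_\lambda$ over the subgroup with Lie algebra $E_\lambda^\perp$. Since $\overline{\Ric}$ vanishes on $E_\lambda$, equation \eqref{ric} gives
\begin{equation}\label{flat}
\la\lambda,H_0\ra=-c\qquad\mbox{whenever }E_\lambda\ne0 .
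\end{equation}

When $r=1$, we let $H$ be the unit vector in the direction of $H_0$ and put $D:=\ad_H|_{\mn}$. We identify the roots with the eigenvalues of $D$. If $D$ is scalar, $M$ is a real hyperbolic space. We say that $M$ has \emph{type $(1,2)$} if, after rescaling the metric, the eigenvalues of $D$ are $1$ and $2$. In this case we write $\mv=\mn_1$, $\mz=\mn_2$, $q=\dim\mv$ and $m=\dim\mz$. For $x,y\in\mv$ and $z,z'\in\mz$,
\begin{equation}\label{nabla2}
\nb_xy=\tfrac12[x,y],\qquad\nb_xz=\nb_zx=-\tfrac12j(z)x,\qquad\nb_zz'=0 .
\end{equation}
Condition \eqref{ric} now says that $\tr j(z)^2=-4q|z|^2$ and that $\sum_sj(z_s)^2$ is scalar on $\mv$, for an orthonormal basis $(z_s)$ of $\mz$. In particular $\nu(M)=0$.

As in \cite{GK}, a subspace of $\so(\mv)$ is called \emph{uniform} if the squares of the elements of an orthonormal basis add up to a multiple of the identity. We identify $\mz$ with $j(\mz)$. The spaces of type $(1,2)$ then correspond to the non-zero uniform subspaces $\mz\subset\so(\mv)$, endowed with the scalar product $-\frac1{4q}\tr(AA')$.

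\section{Conformal Killing forms on Einstein solvmanifolds}\label{sec:ck}

In this section we recall the conformal Killing equation and reduce the existence problem on $M$ to an algebraic system.

\begin{defi}\label{def}
A $p$-form $\alpha$ on an $n$-dimensional Riemannian manifold, $1\le p\le n-1$, is \emph{conformal Killing} if there are forms $\varphi$ and $\psi$ such that
\begin{equation}\label{ck}
\nabla_Y\alpha=Y\ip\varphi+Y\wedge\psi
\end{equation}
for every vector $Y$. It is \emph{Killing} if $\psi=0$, and \emph{strict} if $\psi\neq0$.
\end{defi}

Necessarily $\dd\alpha=(p+1)\varphi$ and $\delta\alpha=-(n-p+1)\psi$. The Hodge dual $*\alpha$ is again conformal Killing, with $(\varphi,\psi)$ replaced by $(\pm*\psi,\pm*\varphi)$. We denote by $\Pa^p\subset\K^p\subset\CK^p$ the spaces of parallel, Killing and conformal Killing $p$-forms on $M$. They are finite-dimensional \cite{Se}.

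The next identity is obtained by differentiating the Weitzenb\"ock formula of \cite{Se}. For Killing forms, the Bianchi identities are used in a similar way in \cite{KT}.

\begin{pro}\label{pro:einstein}
If $\alpha$ satisfies \eqref{ck} on a Riemannian manifold with $\Ric=cg$, then
\begin{equation}\label{einstein}
\Delta\varphi+(p-1)\nabla^*\nabla\varphi=(p+1)c\,\varphi .
\end{equation}
\end{pro}

\begin{proof}
On $\ell$-forms we have $\Delta-\nabla^*\nabla=\ell c+Q$. Here, in an orthonormal frame $(X_i)$, the operator $Q$ is a universal constant times $\sum R_{ijkl}\,X_i\wedge X_j\wedge X_k\ip X_l\ip$. By \eqref{ck},
\[
\nabla^*\nabla\alpha=\delta\varphi-\dd\psi,\qquad\Delta\alpha=(p+1)\delta\varphi-(n-p+1)\dd\psi .
\]
Hence $pc\,\alpha+Q\alpha=p\,\delta\varphi-(n-p)\dd\psi$. Applying $\dd$ gives $p\Delta\varphi=p(p+1)c\,\varphi+\dd(Q\alpha)$. Now
\[
\dd(Q\alpha)=\sum_sX_s\wedge\big((\nabla_{X_s}Q)\alpha+Q(X_s\ip\varphi)+Q(X_s\wedge\psi)\big).
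\]
The first term vanishes by the second Bianchi identity, and the third by the first Bianchi identity. The second equals $(p-1)Q\varphi$, because $X_k\ip X_l\ip\varphi$ has degree $p-1$. It remains to substitute $Q\varphi=\Delta\varphi-\nabla^*\nabla\varphi-(p+1)c\,\varphi$.
\end{proof}

We now allow complex-valued forms. Unless stated otherwise, $\la\cdot,\cdot\ra$ is extended bilinearly, while $|\cdot|$ is the Hermitian norm. For $y\in\ms$, let $L_y$ be the Lie derivative along the right-invariant vector field with value $y$ at the identity. These operators preserve $\Pa^p$, $\K^p$ and $\CK^p$. A form has \emph{generalized weight} $\kappa\in\ma\otimes\C$ if it is annihilated by a power of $L_H+\la\kappa,H\ra$ for every $H\in\ma$. For $x\in\mn_\lambda$, the operator $L_x$ changes the generalized weight from $\kappa$ to $\kappa+\lambda$.

Let $f_\kappa$ be the character of $S$ with $f_\kappa(\exp H)=e^{-\la\kappa,H\ra}$. An \emph{eigenform of weight $\kappa$} is a non-zero conformal Killing form $\alpha=f_\kappa\alpha_0$ with $\alpha_0$ left-invariant. The eigenforms are precisely the common eigenvectors of the operators $L_y$ in $\CK^p\otimes\C$. For an eigenform, $\varphi=f_\kappa\varphi_0$ and $\psi=f_\kappa\psi_0$ with $\varphi_0,\psi_0$ left-invariant, and \eqref{ck} becomes
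\begin{equation}\label{eig}
\nabla_y\alpha_0-\la\kappa,y\ra\alpha_0=y\ip\varphi_0+y\wedge\psi_0,\qquad\mbox{for all }y\in\ms .
\end{equation}
By \eqref{nabla}, an eigenform of non-zero weight is not parallel. Since $\sum\nabla_{e_i}e_i=H_0$, every left-invariant form $\theta$ satisfies
\begin{equation}\label{rough}
\nabla^*\nabla(f_\kappa\theta)=-f_\kappa\Big(\la\kappa,\kappa+H_0\ra\theta+\sum_i\nabla_{e_i}\nabla_{e_i}\theta\Big).
\end{equation}

\begin{pro}\label{pro:inv}
Every left-invariant conformal Killing form on $S$ is parallel.
\end{pro}

\begin{proof}
For $H\in\ma$, equation \eqref{eig} reads $H\ip\varphi+H\wedge\psi=0$. The two terms are orthogonal, so $H\ip\varphi=0$, that is, $\varphi\in\Lambda^{p+1}\mn$. As $\varphi$ is closed, Cartan's formula gives $(\ad_{H_0})_*\varphi=0$, whence $\varphi=0$. The same argument applied to $*\alpha$ gives $\psi=0$.
\end{proof}

\begin{pro}\label{pro:red}
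Let $V$ be $\K^p$ or $\CK^p$. If $V\ne\Pa^p$, then $V\otimes\C$ contains an eigenform of non-zero weight.
\end{pro}

\begin{proof}
Let $\omega$ be a parallel form. By \eqref{nabla}, its coefficients in a left-invariant frame are constant along $\exp\ma$. So the parallel form $L_H\omega$ vanishes at the identity, hence everywhere. Since $\mn=[\ma,\mn]$, all the $L_y$ vanish on $\Pa^p$.

By Lie's theorem applied to $(V/\Pa^p)\otimes\C$, there is a non-parallel $\alpha\in V\otimes\C$, of some generalized weight $\kappa$, such that $(L_y+\la\kappa,y\ra)\alpha$ is parallel for all $y\in\ms$. This form has generalized weight $\kappa$ if $y\in\ma$, and $\kappa+\lambda$ if $y\in\mn_\lambda$. It therefore vanishes, except possibly when $\kappa=0$ and $y\in\ma$, or when $\kappa=-\lambda$ and $y\in\mn_\lambda$. In these two cases it equals $L_y\alpha$, the weight $\kappa$ is real, and
\begin{equation}\label{neg}
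c+\la\kappa,\kappa+H_0\ra<0,
\end{equation}
because $|\lambda|^2\le-c$ and $\la\lambda,H_0\ra>0$.

Assume that we are in one of these cases. Take $\omega\in\Pa^p$ and put $u=\la\alpha,\omega\ra$. The functions $(L_y+\la\kappa,y\ra)u$ are constant, so $\dd u=f_\kappa\theta$ with $\theta$ left-invariant. By \eqref{ck}, $\dd u=\theta_1+\theta_2$, where
\[
\theta_1(Y)=\la Y\ip\varphi,\omega\ra,\qquad\theta_2(Y)=\la Y\wedge\psi,\omega\ra=\pm\la Y\ip*\psi,*\omega\ra .
\]
The bundle map $\varphi\mapsto\theta_1$ is parallel, so it commutes with $\nabla^*\nabla$. It also commutes with $\Delta$, since the curvature term of the Weitzenb\"ock formula is built from the action of the holonomy algebra. On $1$-forms $\Delta=\nabla^*\nabla+c$, so \eqref{einstein} yields $\nabla^*\nabla\theta_1=c\,\theta_1$. Using $*\alpha$, we get the same equation for $\theta_2$. By \eqref{rough},
\[
\big(c+\la\kappa,\kappa+H_0\ra\big)|\theta|^2=\sum_i|\nabla_{e_i}\theta|^2,
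\]
and \eqref{neg} forces $\theta=0$. Thus $\la L_y\alpha,\omega\ra=L_yu=0$ for every $\omega\in\Pa^p$, so $L_y\alpha$ vanishes whenever it is parallel.

Hence $\alpha$ is an eigenform in all cases. Its weight is non-zero by Proposition~\ref{pro:inv}.
\end{proof}

We end the section by writing out \eqref{eig} in rank one. Put $\kappa=kH$ and $B:=D-k\,\Id$, and write $\alpha_0=a+H\wedge b$, where $a$ and $b$ are forms on $\mn$. The equation for $y=H$ says that
\begin{equation}\label{phipsi}
\varphi_0=\sigma-kH\wedge a,\qquad\psi_0=-kb+H\wedge\chi
\end{equation}
for some forms $\sigma$ and $\chi$ on $\mn$. By \eqref{nabla}, the equations for $x\in\mn$ are then
\begin{align}
\nb_xa&=Bx\wedge b+x\ip\sigma,\label{ea}\\
\nb_xb&=-Bx\ip a-x\wedge\chi.\label{eb}
\end{align}

\section{Killing forms on Einstein solvmanifolds}

We show here that all Killing eigenforms of non-zero weight arise by lifting parallel forms from the flat fibre of a warped product. Such lifts are well known; see for instance \cite{KKK}.

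\begin{lm}\label{lm:root}
Let $\mu$ be a root and $p\ge2$. A form $a\in\Lambda^p\mn_\mu$ is a Killing form on $N$ if and only if $a\in\Lambda^pE_\mu$.
\end{lm}

\begin{proof}
The elements of $\Lambda^pE_\mu$ are parallel on $N$. Conversely, assume that $(p+1)\nb_xa=x\ip\db a$ for all $x\in\mn$. Let $U\subset\mn_\mu$ be the smallest subspace with $a\in\Lambda^pU$, and let $(u_i)$ be an orthonormal basis of $U$. The forms $u_i\ip a$ are linearly independent.

We use the grading of $\Lambda^*\mn$ by sums of roots. For $x\in\mn_\lambda$, the forms $x\ip\db a$ and $(\ad_x^*)_*a$ have degree $p\mu-\lambda$. The form $j(x)_*a$ has degree $(p-2)\mu+\lambda$, and $(\ad_x)_*a$ has degree $p\mu+\lambda$. Hence
\[
0=(\ad_x)_*a=\sum_i[x,u_i]\wedge(u_i\ip a).
\]
Since $[x,u_i]\perp U$, it follows that $U$ is central in $\mn$.

For $u\in U$ we now have $\nb_ua=0$, so $u\ip\db a=0$. On the other hand, $\db a=\sum\db u_i\wedge(u_i\ip a)$ lies in $\Lambda^2U^\perp\otimes\Lambda^{p-1}U$. As $p\geq2$, we get $\db a=0$, and then $\db u_i=0$ for all $i$. This means that $U\perp[\mn,\mn]$.
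\end{proof}

\begin{pro}\label{pro:killing}
For $p\ge2$, the Killing eigenforms of degree $p$ and non-zero weight are the forms $f_\mu a$, where $\mu$ is a root and $0\neq a\in\Lambda^pE_\mu\otimes\C$.
\end{pro}

\begin{proof}
If $\psi_0=0$, equation \eqref{eig} for $H\in\ma$ reads $-\la\kappa,H\ra\alpha_0=H\ip\varphi_0$. It implies $\la\kappa,H\ra H\ip\alpha_0=0$. For $\kappa\ne0$ it is therefore equivalent to requiring that $\alpha_0$ and $\sigma:=\varphi_0+\kappa\wedge\alpha_0$ be forms on $\mn$. For $x\in\mn_\lambda$, equation \eqref{eig} then splits into
\begin{equation}\label{kill}
(\lambda-\kappa)\wedge(x\ip\alpha_0)=0,\qquad\nb_x\alpha_0=x\ip\sigma .
\end{equation}
The first condition says that $\kappa$ is a root and $\alpha_0\in\Lambda^p\mn_\kappa\otimes\C$. The second says that $\alpha_0$ is Killing on $N$. We conclude by Lemma~\ref{lm:root}.
\end{proof}

Propositions~\ref{pro:red} and~\ref{pro:killing} give the following result.

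\begin{teo}\label{teo:killing}
A homogeneous Einstein manifold $M$ of negative scalar curvature carries a non-parallel Killing form of degree $p\ge2$ if and only if $p\le\nu(M)$.
\end{teo}

\section{Conformal Killing $2$-forms on Einstein solvmanifolds}

The aim of this section is to find all $M$ which carry a strict conformal Killing $2$-form. We start with the examples.

Let $(\mv,J)$ be a non-zero Euclidean vector space with an orthogonal complex structure. Let $W\subset\so(\mv)$ be a uniform subspace, possibly zero, such that
\begin{equation}\label{W}
AJ=-JA\quad\mbox{and}\quad JA\in W,\qquad\mbox{for all }A\in W .
\end{equation}
In other words, $W$ consists of the real parts of a complex vector space of $(2,0)$-forms. The subspace $\mz:=\R J\oplus W$ is uniform as well. We denote by $M_W$ the corresponding Einstein solvmanifold of type $(1,2)$. If $W=0$, it is a complex hyperbolic space. If $\dim_\R W=2$, it is a quaternionic hyperbolic space.

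Consider the system \eqref{ea}--\eqref{eb} for $p=2$, and write $a=\la T\cdot,\cdot\ra$. The trace of \eqref{eb} gives $\chi=0$, because $\mn$ is unimodular. The system is thus equivalent to
\begin{equation}\label{two}
\nb_xb=-TBx,\qquad(\nb_xT)x=\la Bx,x\ra b-\la b,x\ra Bx,\qquad\mbox{for all }x\in\mn .
\end{equation}
Suppose in particular that $M$ has type $(1,2)$, that $k=2$ and $b\in\mz$, and that $T$ preserves $\mv$ and restricts there to a complex structure $J$. Then $B=-\Id$ on $\mv$ and $B=0$ on $\mz$. By \eqref{nabla2}, system \eqref{two} is equivalent to
\begin{equation}\label{two12}
\begin{cases}
j(b)=-2J,\\
[x,Jx]=-2|x|^2b&\mbox{for all }x\in\mv,\\
j(Tz)=2Jj(z)-j(z)J-2\la b,z\ra\Id&\mbox{for all }z\in\mz .
\end{cases}
\end{equation}

\begin{pro}\label{pro:ex}
The real hyperbolic spaces and the spaces $M_W$ carry strict conformal Killing $2$-forms.
\end{pro}

\begin{proof}
On a real hyperbolic space, $\mn$ is abelian. Choose $k$ so that $B=0$. Then \eqref{two} holds for $T=0$ and any $b\neq0$.

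On $M_W$, take $k=2$ and let $b$ be the unit vector $-2J\in\mz$. Define a skew-symmetric endomorphism $T$ of $\mn$ by
\[
T|_{\mv}=J,\qquad Tb=0,\qquad TA=3JA\quad\mbox{for }A\in W .
\]
The three equations \eqref{two12} follow at once from \eqref{W}. In both cases the resulting eigenform is strict, since $\psi_0=-kb$.
\end{proof}

For the converse we need a refinement of Proposition~\ref{pro:red}.

\begin{lm}\label{lm:strict}
If $\CK^2\ne\K^2$, there is a real eigenform of degree $2$ whose weight is a root $\mu$, and for which $\psi_0$ is a non-zero element of $\mn_\mu$, central in $\mn$.
\end{lm}

\begin{proof}
On an Einstein manifold, the co-differential of a conformal Killing $2$-form is a Killing vector field \cite[Theorem 4]{Ta}. By Lie's theorem, the complexified image of the map $\alpha\mapsto\psi$ contains a Killing field $f_\kappa\xi$ with $0\ne\xi\in\ms\otimes\C$. The Killing equation reads $\la[y,\xi],y\ra=\la\kappa,y\ra\la\xi,y\ra$ for $y\in\ms$. Writing $\xi=\xi_\ma+\xi_\mn$, we obtain
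\[
\la\kappa,H\ra\la\xi_\ma,H\ra=0,\qquad[H,\xi_\mn]=\la\kappa,H\ra\xi_\mn,\qquad\la[\xi,x],x\ra=0
\]
for $H\in\ma$ and $x\in\mn$. If $\xi_\mn$ were zero, the last equation would give $\xi=0$. So $\kappa=\mu$ is a root and $\xi\in\mn_\mu\otimes\C$. Passing to the real or imaginary part, we may assume that $\xi$ is real. Then $\ad_\xi|_\mn$ is skew-symmetric and nilpotent, so $\xi$ is central in $\mn$. Consequently $\overline{\Ric}(\xi,\xi)=-\frac14\tr j(\xi)^2\ge0$, and \eqref{ric} gives $\la\mu,H_0\ra\ge-c$.

Let $V$ be the space of real conformal Killing $2$-forms of generalized weight $\mu$ with $\psi\in\R f_\mu\xi$. It contains strict forms. It is enough to show that all its non-zero elements are eigenforms.

Every weight $\tau$ of $\K^2\otimes\C$ satisfies $\operatorname{Re}\la\tau,H_0\ra\le-c$. Indeed, if $\tau$ maximizes this quantity, the operators $L_x$ with $x\in\mn$ vanish on its generalized weight space. That space therefore contains an eigenform, and either $\tau=0$, or $\la\tau,H_0\ra=-c$ by Proposition~\ref{pro:killing} and \eqref{flat}. Now for $\alpha\in V$ and $x\in\mn_\lambda$, the form $L_x\alpha$ is Killing of generalized weight $\mu+\lambda$. Hence $L_x\alpha=0$.

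The operators $N_H:=L_H+\la\mu,H\ra$, $H\in\ma$, are commuting nilpotent endomorphisms of $V$ with values in $\K^2$. Suppose they are not all zero. Then there is $\beta\in V$ such that the forms $N_H\beta$ are not all zero, but are annihilated by every $N_{H'}$. By Proposition~\ref{pro:killing}, $N_H\beta=f_\mu\gamma_H$ with $\gamma_H\in\Lambda^2E_\mu$.

Let $\beta_0$ be the left-invariant form which agrees with $\beta$ at the identity. At that point $\nabla_y\beta=\nabla_y\beta_0+L_y\beta$. For orthonormal $x,x'\in E_\mu$, formula \eqref{nabla} thus gives
\[
(\nabla_H\beta)(x,x')=\gamma_H(x,x')-\la\mu,H\ra\beta_0(x,x'),\qquad(\nabla_x\beta)(H,x')=\la\mu,H\ra\beta_0(x,x').
\]
The vectors $H,x,x'$ are mutually orthogonal, so these two quantities add up to zero by \eqref{ck}. Hence $\gamma_H=0$ for all $H$, a contradiction.
\end{proof}

\begin{teo}\label{teo:2forms}
A homogeneous Einstein manifold of negative scalar curvature and dimension $n\ge3$ carries a strict conformal Killing $2$-form if and only if it is homothetic to a real hyperbolic space or to one of the spaces $M_W$.
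\end{teo}

\begin{proof}
One implication is Proposition~\ref{pro:ex}. For the other, take the eigenform given by Lemma~\ref{lm:strict}. If $H\in\ma$ is orthogonal to $\mu$, then \eqref{eig} gives $H\ip\varphi_0+H\wedge\psi_0=0$. Thus $H\wedge\psi_0=0$, and so $H=0$. Therefore $M$ has rank one. After scaling the form, \eqref{two} has a solution in which $b\in\mn_k$ is a unit vector, central in $\mn$.

The first equation in \eqref{two} now reads $j(b)=2TB$. Since $j(b)$ and $T$ are skew-symmetric and $B$ is symmetric, $T$ commutes with $B$. So $T$ and $j(b)$ preserve every root space.

Let $x\in\mn_\lambda$ with $\lambda\ne k$. Since $\nb_xx=0$,
\[
\la(\nb_xT)x,b\ra=-\la Tx,\nb_xb\ra=(\lambda-k)|Tx|^2 .
\]
By the second equation in \eqref{two}, this equals $(\lambda-k)|x|^2$. Hence $T$ is a complex structure on $\mn_\lambda$, and $j(b)$ maps $\mn_\lambda$ onto itself. On the other hand, $j(b)$ maps $\mn_\lambda$ into $\mn_{k-\lambda}$, because $b\in\mn_k$. It follows that $\lambda=k/2$.

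If $\mn=\mn_k$, then $M$ is a real hyperbolic space. Otherwise $M$ has type $(1,2)$, with $k=2$, and \eqref{two12} holds for $J:=T|_\mv$. Let $W$ be the orthogonal complement of $b=-2J$ in $\mz\subset\so(\mv)$. It is uniform, since $\mz$ is. For $A\in W$, the second equation in \eqref{two12} gives $\la Ax,Jx\ra=0$ for all $x\in\mv$, that is, $AJ=-JA$. The third then gives $TA=3JA$. Thus $JA\in\mz$, and $JA\perp J$ because $\tr A=0$. So $W$ satisfies \eqref{W}, and $M=M_W$.
\end{proof}

\begin{remark}
Since $\nu(M_W)=0$, Theorem~\ref{teo:killing} shows that closed or coclosed conformal Killing $2$-forms on $M_W$ are parallel. The form of Proposition~\ref{pro:ex} is therefore not a sum of such forms.

The quotient $\mn/W$ is a Heisenberg Lie algebra. If $W\ne0$, the quotient $\mn/\R b$ is a complex $2$-step nilpotent Lie algebra, and $T$ induces on it the Killing $2$-form found in \cite{BDS,dBM1,AD2}.
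\end{remark}

\begin{remark}
The spaces $M_W$ have continuous moduli. Let $\mv=\mathbb H^4$, and let $J$ be left multiplication by $\mathbf i$. For $0<t\le\pi/4$, consider the linear forms
\[
\ell_1=\zeta_1,\quad\ell_2=\zeta_2,\quad\ell_3=\zeta_1\cos t+\zeta_2\sin t,\quad\ell_4=-\zeta_1\sin t+\zeta_2\cos t
\]
on $\C^2$. Let $A_\zeta$ act on the $s$-th summand of $\mv$ by left multiplication with $\ell_s(\zeta)\mathbf j$. The space $W_t=\{A_\zeta:\zeta\in\C^2\}$ satisfies \eqref{W}. It is uniform, because $\sum_s|\ell_s(\zeta)|^2=2|\zeta|^2$ and every $\ell_s$ has norm $1$.

On $\mz$ we have $\det(z_0J+A_\zeta)=\prod_s(z_0^2+|\ell_s(\zeta)|^2)^2$. The kernels of the four quadratic factors are the complex lines $\ker\ell_s$, and the smallest angle between two of them is $t$. Hence the $22$-dimensional manifolds $M_{W_t}$ are pairwise non-homothetic. None of them is symmetric, since $\mz$ contains non-zero singular elements.
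\end{remark}

\section{Conformal Killing forms of higher degree on Einstein solvmanifolds}

For $p\ge3$ the co-differential of a conformal Killing $p$-form need not be Killing, and we work directly with the eigenforms given by Proposition~\ref{pro:red}. Throughout this section $2\le p\le n-2$, and we put $p':=n-p$.

\subsection{The case of higher rank}

\begin{pro}\label{pro:rank}
If $r\ge2$, every eigenform of non-zero weight is the sum of a Killing form and the Hodge dual of a Killing form.
\end{pro}

\begin{proof}
Let $\alpha^j,\varphi^j,\psi^j$ be the components of $\alpha_0,\varphi_0,\psi_0$ of degree $j$ in $\ma$. For $H\in\ma$, equation \eqref{eig} gives $-\la\kappa,H\ra\alpha^j=H\ip\varphi^{j+1}+H\wedge\psi^{j-1}$. Taking traces, we get
\begin{equation}\label{traces}
(j+1)\varphi^{j+1}=-\kappa\wedge\alpha^j,\qquad(r-j+1)\psi^{j-1}=-\kappa\ip\alpha^j .
\end{equation}
Summing the squared norms over an orthonormal basis of $\ma$ then yields
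\[
|\kappa|^2|\alpha^j|^2=\frac{|\kappa\wedge\alpha^j|^2}{j+1}+\frac{|\kappa\ip\alpha^j|^2}{r-j+1}.
\]
Let $U$ be the complex conjugate of $\kappa$. The two numerators equal $|\kappa|^2|\alpha^j|^2-|U\ip\alpha^j|^2$ and $|\kappa|^2|\alpha^j|^2-|U\wedge\alpha^j|^2$. Hence $\alpha^j=0$ for $0<j<r$, except possibly when
\begin{equation}\label{exc}
r=2,\qquad\la U,U\ra=0,\qquad\alpha^1=U\wedge\gamma\quad\mbox{with }0\neq\gamma\in\Lambda^{p-1}\mn\otimes\C .
\end{equation}

Let $0\neq x\in\mn_\lambda$. By \eqref{nabla} and \eqref{traces}, the components of \eqref{eig} of degree $0$ and $1$ in $\ma$ are
\begin{gather}
\nb_x\alpha^0-x\wedge\big((\lambda-\tfrac{\kappa}{r})\ip\alpha^1\big)=x\ip\varphi^0,\label{deg0}\\
\nb_x\alpha^1+(\lambda-\kappa)\wedge(x\ip\alpha^0)-x\wedge\big((\lambda-\tfrac{\kappa}{r-1})\ip\alpha^2\big)=0.\label{deg1}
\end{gather}
If $r=2$, the component of degree $2$ is
\begin{equation}\label{deg2}
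\nb_x\alpha^2+(\lambda-\tfrac\kappa2)\wedge(x\ip\alpha^1)=x\wedge\psi^2 .
\end{equation}

Suppose that \eqref{exc} holds. Write $\alpha^2={\rm vol}_\ma\wedge\gamma'$. As $U$ is isotropic, ${\rm vol}_\ma(Y,U)=\pm i\la Y,U\ra$ for all $Y\in\ma\otimes\C$. Contracting \eqref{deg1} with $U$ thus gives
\[
\la\lambda-\kappa,U\ra\,(x\ip\alpha^0\pm i\,x\wedge\gamma')=0 .
\]
If $\la\lambda,U\ra\ne|\kappa|^2$, it follows that $x\ip\alpha^0=0$ and $x\wedge\alpha^2=0$. We then contract \eqref{deg0} with $x$ and wedge \eqref{deg2} with $x$. This shows that the scalar $\la\lambda-\frac\kappa2,U\ra$ annihilates both $x\ip(x\wedge\gamma)$ and $x\wedge(x\ip\gamma)$, so $\la\lambda,U\ra=\frac12|\kappa|^2$. In either case $\la\lambda,U\ra$ is real. All the roots are therefore orthogonal to $\operatorname{Im}U\ne0$, which is impossible.

Hence $\alpha_0=\alpha^0+\alpha^r$. The two remaining terms of \eqref{deg1} are orthogonal, so \eqref{deg0} and \eqref{deg1} show that $\alpha^0$ satisfies \eqref{kill}. Thus $f_\kappa\alpha^0$ is Killing. The same argument applied to $*\alpha$ shows that $f_\kappa*\alpha^r$ is Killing.
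\end{proof}

\subsection{The case of rank one}

Let $r=1$, and consider a non-zero solution of \eqref{ea}--\eqref{eb} with $k\ne0$. Put
\[
t_1:=\tr D,\qquad t_2:=\tr D^2=-c,\qquad\rho:=kt_1-t_2 .
\]
Taking traces in \eqref{ea}--\eqref{eb} gives
\begin{equation}\label{dd}
\begin{aligned}
\db a&=(p+1)\sigma,&\qquad\deb a&=(D_*-t_1+p'k)b,\\
\db b&=(pk-D_*)a,&\qquad\deb b&=(p'+1)\chi .
\end{aligned}
\end{equation}
From $\db^2b=0$ we get $D_*\sigma=pk\,\sigma$. The Hermitian product of $\db b$ with $a$ equals that of $b$ with $\deb a$. Comparing imaginary parts gives $(p|a|^2+p'|b|^2)\operatorname{Im}k=0$. So $k$ is real, and we may assume that all the forms are real. We put
\[
G:=\la\db b,a\ra=\la b,\deb a\ra .
\]
Passing to $*\alpha$ leaves $k$ and $G$ unchanged. Up to signs, it replaces $(p,a,b,\sigma,\chi)$ by $(p',\bar*b,\bar*a,\bar*\chi,\bar*\sigma)$. We refer to this symmetry as duality.

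\begin{lm}\label{lm:key}
With $\delta_D:=-\sum_iDe_i\ip\nb_{e_i}$, we have
\begin{equation}\label{key}
\big(2p\rho-(n-2)k(pk-D_*)\big)a=2p\,\deb\sigma-\frac{2(p-1)}k\,\delta_D\sigma .
\end{equation}
Moreover,
\begin{equation}\label{norms}
2p\rho|a|^2-(n-2)kG=4p|\sigma|^2,\qquad2p'\rho|b|^2-(n-2)kG=4p'|\chi|^2 .
\end{equation}
\end{lm}

\begin{proof}
We contract \eqref{einstein} with $H$. Write $f=f_{kH}$, so that $\varphi=f(\sigma-kH\wedge a)$. For forms $u,v$ on $\mn$, formula \eqref{nabla} gives
\begin{align*}
\dd\big(f(u+H\wedge v)\big)&=f\big(\db u-H\wedge((k+D_*)u+\db v)\big),\\
\delta\big(f(u+H\wedge v)\big)&=f\big(\deb u+(k+t_1-D_*)v-H\wedge\deb v\big).
\end{align*}
Since $\Delta\varphi=\dd\delta\varphi$, we obtain from \eqref{dd}
\[
f^{-1}H\ip\Delta\varphi=-(p+1)k\,\deb\sigma+k\big((k+D_*)(k+t_1-D_*)-(pk-D_*)(D_*-t_1+p'k)\big)a .
\]
By \eqref{ea}--\eqref{eb}, $\sum_i\nb_{e_i}\nb_{e_i}a=-(B^2)_*a-\deb\sigma$. Hence \eqref{rough} and \eqref{nabla} give
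\begin{align*}
f^{-1}H\ip\nabla^*\nabla\varphi&=k^2(k+t_1)a+k\sum_i\nb_{e_i}\nb_{e_i}a+2\delta_D\sigma-k\big(t_2-(D^2)_*\big)a\\
&=-k\,\deb\sigma+2\delta_D\sigma+k\big(\rho+2kD_*-(p-1)k^2\big)a .
\end{align*}
The right-hand side of \eqref{einstein} contributes $(p+1)kt_2\,a$. The terms quadratic in $D_*$ cancel, and dividing by $k$ yields \eqref{key}.

Next, $\la\deb\sigma,a\ra=(p+1)|\sigma|^2$. By \eqref{ea},
\[
\la\delta_D\sigma,a\ra=\sum_i\la\sigma,De_i\wedge\nb_{e_i}a\ra=\la\sigma,D_*\sigma\ra=pk|\sigma|^2 .
\]
So the scalar product of \eqref{key} with $a$ is the first equation in \eqref{norms}. The second follows by duality.
\end{proof}

\begin{pro}\label{pro:12}
Let $M$ be of type $(1,2)$ and let $3\le p\le n-3$. If there is an eigenform of degree $p$ and non-zero weight, then $M$ is a complex hyperbolic space and $p$ is even.
\end{pro}

\begin{proof}
We have to show that $m=1$ and that $p$ is even. If $m=1$ and $z\in\mz$ is a unit vector, then $\nb_z$ is a complex structure on $\mv$. Its eigenvalues on $\Lambda^d\mv$ are then of the form $ih$, where $h$ is an integer of the same parity as $d$.

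If $b=0$, the eigenform is Killing by \eqref{phipsi} and \eqref{dd}. This contradicts Theorem~\ref{teo:killing}, as $\nu(M)=0$. So $b\ne0$, and by duality $a\ne0$.

A subscript $l$ will denote the component of degree $l$ in $\mz$. Put $\ep:=k-1$ and $s:=n\ep-m-1$. Since $t_1=n+m-1$ and $t_2=n+3m-1$,
\begin{equation}\label{rho}
\rho=s-(1-\ep)(m-1).
\end{equation}
The operator $D_*$ acts on both $a_l$ and $b_{l+1}$ by $p+l$. So \eqref{dd} gives, for every integer $l$,
\begin{equation}\label{r1}
(p\ep-l)|a_l|^2=(p'\ep-m+l+1)|b_{l+1}|^2 .
\end{equation}
The sum of either side over $l$ is $G$, and the two coefficients add up to $s+2$. For $z\in\mz$, equations \eqref{ea}--\eqref{eb} read
\begin{equation}\label{zeq}
\nb_za_l=(2-k)\,z\wedge b_{l-1}+z\ip\sigma_{l+1},\qquad\nb_zb_{l-1}=-(2-k)\,z\ip a_l-z\wedge\chi_{l-2}.
\end{equation}
We pair the first equation with $z\wedge b_{l-1}$ and the second with $z\ip a_l$, and add the results. The left-hand sides cancel. Summing over an orthonormal basis of $\mz$, we get
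\begin{equation}\label{r2}
l\,|a_l|^2=(m-l+1)|b_{l-1}|^2\qquad\mbox{if }k\ne2 .
\end{equation}

\emph{Case 1: $k\ne2$ and $(\sigma,\chi)\ne(0,0)$.} By duality we may assume that $\sigma\ne0$. Since $D_*\sigma=pk\,\sigma$, the number $l_0:=p\ep$ is an integer and $\db a_{l_0}\ne0$. Thus $1\le l_0\le\min(m,p)$, and $0<\ep<1$.

Summing \eqref{r1} and \eqref{r2} over $l$ and adding the results gives $p|a|^2=p'|b|^2$. We normalize this number to $1$. Then \eqref{norms} shows that $\chi\ne0$, so $p'\ep\le m$ by duality. Hence $s\le m-1$, and \eqref{rho} gives $\rho\le\ep s$.

By \eqref{r2}, $b_{l_0-1}\ne0$. Equation \eqref{r1} for $l=l_0-2$ reads $2|a_{l_0-2}|^2=s|b_{l_0-1}|^2$, so $s\ge0$. The coefficients in \eqref{r1} thus have a positive sum, which implies $G\ge0$. By \eqref{norms}, $2\rho>(n-2)kG\ge0$, and therefore $s>0$.

We now compute $G$. By \eqref{r2}, $F:=\sum l|a_l|^2=\sum(m-l)|b_l|^2$, and $G=\ep-F$. Multiply \eqref{r1} by $l$ and \eqref{r2} by $l-1$, add them and sum over $l$. This gives
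\[
(p\ep-1)F=\ep(m-1)-(p'\ep-1)F .
\]
Since $n\ep-2=s+m-1>0$, it follows that $G=\ep s/(n\ep-2)$. Consequently
\[
2\ep s\ge2\rho>\frac{(n-2)(1+\ep)\,\ep s}{n\ep-2}.
\]
This implies $\ep>1$, a contradiction.

\emph{Case 2: $k\ne2$ and $\sigma=\chi=0$.} By \eqref{key}, $a=a_l$ for a single $l$, which satisfies $(n-2)k(p\ep-l)=2p\rho$. By duality, $b=b_j$ for a single $j$.

If $\rho\ne0$, then \eqref{r1} gives $j=l+1$, and \eqref{r2} forces $l=0$ and $j=m$. So $m=1$ and $a\in\Lambda^p\mv$. By \eqref{zeq}, $\nb_za=0$, hence $p$ is even.

If $\rho=0$, then $k=t_2/t_1$, so $0<\ep<1$ and $l=p\ep>0$. Now \eqref{r2} gives $j=l-1$, and \eqref{r1} gives $s=0$. By \eqref{rho}, $m=1$, so $l=1$ and $b\in\Lambda^{p-1}\mv$. For a unit vector $z\in\mz$, equations \eqref{zeq} yield $\nb_z\nb_zb=-(1-\ep)^2b$. This is impossible, because $1-\ep$ is not an integer.

\emph{Case 3: $k=2$.} Here $\ep=1$, $\rho=q$, and $\sigma=\db a_p/(p+1)$ lies in $\Lambda^2\mv\otimes\Lambda^{p-1}\mz$. Put
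\[
w:=\frac q{n-2}=\frac q{q+m-1}.
\]
The operator $\deb$ lowers the $\mv$-degree by $2$, and $\delta_D-\deb$ preserves it. So by \eqref{key}, the $\mv$-degree of every non-zero component of $a$ lies in $\{0,2,pw\}$. If $\sigma=0$, it equals $pw$.

If $m=1$, then $w=1$, and $\sigma=0$ because $p\ge3$. So $a\in\Lambda^p\mv$ and $\nb_za=0$, hence $p$ is even.

Let $m\ge2$, so that $q>2$ and $w<1$. Suppose that a component $a_l\ne0$ has $\mv$-degree $d=p-l>0$. Then $b_{l+1}\ne0$ by \eqref{r1}. The form $\bar*b_{l+1}$ has $\mv$-degree $q+2-d>0$, so duality gives $q+2-d\in\{2,p'w\}$. Since $d\in\{2,pw\}$, we get
\[
q+2\in\{4,\ 2+pw,\ 2+p'w,\ nw\}.
\]
All four numbers are smaller than $q+2$, because $p,p'<n-2$ and $nw=q+2w$. This contradiction shows that $a\in\Lambda^p\mz$. Then \eqref{zeq} gives $z\ip\sigma=\nb_za=0$ for all $z\in\mz$, so $\sigma=0$. The $\mv$-degree of $a$ must therefore be $pw\ne0$, which is again a contradiction.
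\end{proof}

We can now state the main result of the section. By Hodge duality, it is enough to consider $p\le n/2$.

\begin{teo}\label{teo:higher}
Let $M$ be a homogeneous Einstein manifold of negative scalar curvature which has rank at least $2$ or is of type $(1,2)$, and let $3\le p\le n/2$. Then $M$ carries a non-parallel conformal Killing $p$-form if and only if either $p\le\nu(M)$, or $M$ is homothetic to a complex hyperbolic space and $p$ is even.
\end{teo}

\begin{proof}
The condition is necessary by Propositions~\ref{pro:red}, \ref{pro:rank} and~\ref{pro:12} and Theorem~\ref{teo:killing}. If $p\le\nu(M)$, the same theorem provides a non-parallel Killing $p$-form.

On a complex hyperbolic space, the $2$-form $\alpha_0$ of Proposition~\ref{pro:ex} is non-degenerate and has $\sigma=\chi=0$. In this situation \eqref{ea}--\eqref{eb} say that $\alpha_0$ is annihilated by the derivations
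\[
\theta\longmapsto\nb_x\theta+H\wedge(Bx\ip\theta)-Bx\wedge(H\ip\theta),\qquad x\in\mn .
\]
The same then holds for its exterior powers. They give eigenforms with $k=2$ in every even degree.
\end{proof}

\begin{cor}
On a non-symmetric Damek--Ricci space of dimension $n$, every conformal Killing form of degree $2\le p\le n-2$ is parallel.
\end{cor}

\begin{proof}
These spaces are of type $(1,2)$, and orthogonal elements of $\mz\subset\so(\mv)$ anticommute. By Theorems~\ref{teo:killing}, \ref{teo:2forms} and~\ref{teo:higher}, it is enough to exclude the spaces $M_W$ with $\dim_\R W>2$. On such a space, take $0\ne A\in W$ and $0\neq A'\in W$ orthogonal to $A$ and $JA$. Then $A'$ would anticommute with $J$, with $A$ and with their product $JA$. This is impossible, as all these elements are invertible.
\end{proof}

\begin{remark}
Lemma~\ref{lm:key} holds for every $M$ of rank one. The proof of Proposition~\ref{pro:12} uses in addition that the grading of forms by $D_*$ coincides with the grading by the degree in $\mz$. We do not know whether Theorem~\ref{teo:higher} remains true for the other eigenvalue types.
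\end{remark}

\end{document}
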